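\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\underline t}

\begin{document}

\title{The exact blow-up rate for a fully fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blow-up rate for the equation $(\partial_t-\Delta)^\sigma u=|u|^{p-1}u$ in $\R^N$, $0<\sigma<1$, with bounded memory data. If $1<p<p_S=\frac{N+2\sigma}{(N-2\sigma)_+}$, every solution that blows up at time $T$, whatever its sign, satisfies
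$$
\lim_{t\to T}(T-t)^{\beta}\|u(\cdot,t)\|_\infty=\Big(\frac{\Gamma(\beta+\sigma)}{\Gamma(\beta)}\Big)^{\frac1{p-1}},\qquad \beta=\frac\sigma{p-1}.
$$
For each $p>p_S$ this fails for some nonnegative solution. For $p=p_S$ it holds for all nonnegative solutions provided $N>2+2\sigma$. We also classify the ancient solutions of type I when $p\le p_S$.
\end{abstract}

\maketitle

\section{Introduction}

We study how fast the solutions to the problem with memory
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\cM u=u^p,\qquad&(x,t)\in\R^N\times(0,T),\\
u=f,&(x,t)\in\R^N\times(-\infty,0],
\end{array}\right.
\end{equation}
become unbounded. Here $N\ge1$, $p>1$, the datum $f$ is bounded, and $u^p$ stands for $|u|^{p-1}u$. The operator is $\cM=(\partial_t-\Delta)^\sigma$, $0<\sigma<1$, that is,
$$
\cM u(t)=\frac1{|\Gamma(-\sigma)|}\int_0^\infty\big(u(t)-K_s*u(t-s)\big)\frac{ds}{s^{1+\sigma}},\qquad K_s(x)=(4\pi s)^{-\frac N2}e^{-\frac{|x|^2}{4s}}.
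$$

\medskip
{\sc The operator $\cM$.}
Its fundamental solution is $G(x,t)=k(t)K_t(x)\one_{\{t>0\}}$, with $k(t)=t^{\sigma-1}/\Gamma(\sigma)$. A solution to \eqref{P} is a function, bounded up to each time before $T$, such that
\begin{equation}\label{mild}
u=h+G*(u^p\one_{\{t>0\}}),
\end{equation}
where $h=f$ for $t\le0$ and
\begin{equation}\label{h}
h(t)=\frac{\sin\pi\sigma}\pi\int_{-\infty}^0\frac{t^\sigma}{|s|^\sigma(t-s)}\,K_{t-s}*f(s)\,ds\qquad\text{for }t>0.
\end{equation}
This includes the solutions considered in \cite{FdP}; see the Appendix. If the maximal time of existence $T$ is finite, then $u$ is unbounded and we say that it blows up. Put
$$
\beta=\frac\sigma{p-1},\qquad A(z)=\frac{\Gamma(z+\sigma)}{\Gamma(z)},\qquad\kappa=A(\beta)^{\frac1{p-1}},\qquad p_S=\frac{N+2\sigma}{(N-2\sigma)_+}\le\infty.
$$
Since $\cM(-t)^{-z}=A(z)(-t)^{-z-\sigma}$, the function $\kappa(T-t)^{-\beta}$ solves the equation. Blow-up is of \emph{type I} if $(T-t)^\beta\|u(t)\|_\infty$ is bounded, and of \emph{type II} otherwise.

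\medskip
{\sc Previous results on blow-up.}
For $\sigma=1$ and $p<p_S$ blow-up is of type I, by Giga and Kohn \cite{GK} for nonnegative solutions and by Giga, Matsui and Sasayama \cite{GMS} in general. Merle and Zaag \cite{MZ1,MZ2} obtained the exact constant from a classification of ancient solutions. For $\sigma=1$ and $p=p_S$, Wang and Wei \cite{WW} excluded type II for nonnegative solutions when $N\ge7$.

Problem \eqref{P} was introduced by Ferreira and de Pablo \cite{FdP}. They found the Fujita exponent $p_*=1+\frac{2\sigma}{N+2(1-\sigma)}$ and obtained the rate $(T-t)^{-\beta}$, up to constants, for nonnegative solutions with $p\le p_*$. The best upper bound known to us comes from the Liouville theorem and the universal estimate of Guo, Ouyang and Xie \cite{GOX}, which give type I for nonnegative solutions when $N\ge2$ and $p<p_S$. The case $\sigma=\frac12$ is due to Quittner \cite{Q2}. Monotonicity formulas were found by Bustamante \cite{Bu} and by Sire, Wei, Wu and Ye \cite{SWWY}. The latter authors also proved that, for $p\le p_S$, the only backward self-similar solutions of type I are $0$ and $\pm\kappa(-t)^{-\beta}$.

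\medskip
{\sc Blow-up rates.}
We identify the constant in the rate, remove the sign condition below $p_S$, reach the exponent $p_S$, and show that one cannot go further. The property in question is
\begin{equation}\label{rate}
\lim_{t\to T}(T-t)^\beta\|u(\cdot,t)\|_\infty=\kappa.
\end{equation}

\begin{teo}\label{main}
\begin{itemize}
\item[(i)] If $1<p<p_S$, every solution to \eqref{P} that blows up satisfies \eqref{rate}.
\item[(ii)] If $p=p_S$ and $N>2+2\sigma$, every solution with $f\ge0$ that blows up satisfies \eqref{rate}.
\item[(iii)] If $p>p_S$, there is a smooth datum $f\ge0$, vanishing for large negative times, whose solution blows up with
$$\limsup_{t\to T}(T-t)^\beta\|u(\cdot,t)\|_\infty>\kappa.$$
\end{itemize}
\end{teo}

In particular, in every dimension $N\ge4$, \emph{the law \eqref{rate} holds for all nonnegative blowing-up solutions if and only if $p\le p_S$}. We expect this in all dimensions, but one case remains open: for $p=p_S$ and $2\sigma<N\le2+2\sigma$ we prove \eqref{rate} only for solutions of type I. A sign condition in (ii) is natural, since without it the extended problem has type II solutions for $\sigma=\frac12$, $N=4$ \cite{WYZZ}. In (iii) we do not decide whether the solution is of type I or II.

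The constant $\kappa$ comes from the following counterpart of the theorem of Merle and Zaag. It was proved in \cite{SWWY} under the additional hypothesis $\limsup_{t\to0}|t|^\beta|v(0,t)|>0$, which forces $T^*=0$.

\begin{teo}\label{liouville}
Let $1<p\le p_S$. If $v=G*v^p$ and $|v|\le C|t|^{-\beta}$ in $\R^N\times(-\infty,0)$, then $v\equiv0$ or $v=\pm\kappa(T^*-t)^{-\beta}$ for some $T^*\ge0$.
\end{teo}

Our proof of Theorem \ref{liouville} replaces the spectral analysis of \cite{MZ1,MZ2} by a sliding argument, in the spirit of \cite{BN}, which shows that $v$ is convex in $x$. The Hermite form of the Pohozaev identity in Section \ref{s-ancient} is an idea of \cite{SWWY}. Obtaining stationary limits from small dissipation goes back to Quittner, see \cite{Q1}, and is also used in \cite{GOX}. Part (iii) follows the study of threshold solutions for $\sigma=1$ in \cite{MM,So}. Part (ii) uses modulation around a stationary solution, as in \cite{CMR,WW}. Here the convexity of $u^p$ allows us to follow a single concentration point and to treat all the others as a source of good sign.

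\medskip
{\sc Organization of the paper.}
Section \ref{s-ext} contains the energy estimates, and Section \ref{s-ancient} the proof of Theorem \ref{liouville}. Parts (i), (iii) and (ii) of Theorem \ref{main} are proved in Sections \ref{s-rate}, \ref{s-super} and \ref{s-crit}, the last one relying on Section \ref{s-bubble}. Existence and regularity are recalled in the Appendix.

\section{Extended problem}\label{s-ext}

Let $X=(x,y)\in\R^N\times(0,\infty)$ and $d\mu=c_\sigma y^{1-2\sigma}dX$, where $c_\sigma=2^{2\sigma-1}\Gamma(\sigma)/\Gamma(1-\sigma)$. The extension of $u$ is $U=P_y*u$, where
$$
P_y(x,t)=\frac{y^{2\sigma}}{4^\sigma\Gamma(\sigma)}\,t^{-1-\sigma}e^{-\frac{y^2}{4t}}K_t(x)\one_{\{t>0\}}.
$$
This kernel has mass one, $P_y*G=e^{-y^2/4t}G$, and by \cite{NS,ST}
\begin{equation}\label{ext}
y^{1-2\sigma}U_t=\operatorname{div}(y^{1-2\sigma}\nabla U),\qquad -c_\sigma\lim_{y\to0}y^{1-2\sigma}U_y=u^p,\qquad 0<t<T.
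\end{equation}

Given a centre $(x_0,t_0)$ with $t_0\le T$, we write $r=\sqrt{t_0-t}=e^{-\tau/2}$ and
$$
W(X,\tau)=r^{2\beta}U(x_0+rx,ry,t_0-r^2),\qquad w=W|_{y=0}.
$$
Let $\langle\cdot,\cdot\rangle$ be the product of $L^2(K_1dx)$ and $(\cdot,\cdot)$ that of $L^2(\rho\,d\mu)$, where $\rho=K_1(x)e^{-y^2/4}$. Put $\fa(W,\psi)=(\nabla W,\nabla\psi)+\beta(W,\psi)$. Then \eqref{ext} becomes
\begin{equation}\label{weak}
(W_\tau,\psi)+\fa(W,\psi)=\langle w^p,\psi\rangle .
\end{equation}
The Giga--Kohn energy is $E=E_{x_0,t_0}(r)=\frac12\fa(W,W)-\frac1{p+1}\langle|w|^{p+1},1\rangle$. Testing \eqref{weak} with $W_\tau$ and with $W$ gives $dE/d\tau=-(W_\tau,W_\tau)$, so that $E$ is nondecreasing in $r$, and
\begin{equation}\label{L2}
\frac12\frac d{d\tau}(W,W)=-2E+\frac{p-1}{p+1}\langle|w|^{p+1},1\rangle=-(p+1)E+\frac{p-1}2\,\fa(W,W).
\end{equation}
In particular, for every test function $\zeta(\tau)$,
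\begin{equation}\label{avg}
2\int\zeta E\,d\tau=\frac12\int\zeta'(W,W)\,d\tau+\frac{p-1}{p+1}\int\zeta\langle|w|^{p+1},1\rangle\,d\tau.
\end{equation}
In the original variables, with $X_0=(x_0,0)$, the dissipation $\int(W_\tau,W_\tau)\,d\tau$ is a constant times
\begin{equation}\label{diss}
\iint(t_0-t)^\alpha\Big|U_t-\frac{(X-X_0)\cdot\nabla U+2\beta U}{2(t_0-t)}\Big|^2e^{-\frac{|X-X_0|^2}{4(t_0-t)}}\,d\mu\,dt,
\end{equation}
where $\alpha=\beta(p+1)-\frac N2=2\beta+\sigma-\frac N2$. Note that $\alpha$ has the sign of $p_S-p$.

\begin{lem}\label{l-energy}
We have $E\ge0$ and $\int_\tau^{\tau+1}\big(\fa(W,W)+\langle|w|^{p+1},1\rangle\big)\le CE(\tau)$.
\end{lem}

\begin{proof}
By continuity we may assume $t_0<T$, so that $W\to0$ uniformly as $\tau\to\infty$. For $\tau\ge\tau_1$, \eqref{L2} gives $\frac d{d\tau}(W,W)\ge\sigma(W,W)-2(p+1)E(\tau_1)$. If the right-hand side were positive at $\tau_1$, then $(W,W)$ would grow exponentially. Hence $0\le\sigma(W,W)\le2(p+1)E$ at all times, and it remains to integrate \eqref{L2}.
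\end{proof}

Suppose that $E_{x,t}(r)\le E_0$ for all $x$ and all $r^2\le t-\ut$. For those $r$ the lemma says that
\begin{equation}\label{morrey}
\int_{r^2/2}^{r^2}K_s*|u(t-s)|^{p+1}\,ds\le CE_0\,r^{2-2\beta(p+1)}.
\end{equation}
Averaging in $x$, the same holds with $K_{2s}$ in place of $K_s$. H\"older's inequality and a dyadic sum then give
\begin{equation}\label{tail}
\int_{r^2}^{t-\ut}k(s)\,K_s*|u(t-s)|^p\,ds\le CE_0^{\frac p{p+1}}r^{-2\beta}.
\end{equation}

We call a sequence of solutions $u_n$ in $(\ut_n,T_n)$ \emph{admissible} if $\ut_n\to-\infty$, $T_n\ge0$,
$$
u_n=h_n+G*(u_n^p\one_{\{t>\ut_n\}}),\qquad\|h_n\|_\infty\to0,
$$
and the energies with $t_0\le T_n$ and $r^2\le t_0-\ut_n$ are bounded uniformly in $n$. We allow $\ut_n=-\infty$, $h_n=0$. The main example is given by the rescalings
\begin{equation}\label{resc}
u_n(x,t)=r_n^{2\beta}u(x_n+r_nx,t_n+r_n^2t),\qquad r_n\to0,\quad t_n\le T,\quad t_n\to T,
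\end{equation}
of a solution to \eqref{P}. Here $\ut_n$ corresponds to the time $T/2$, at which all the energies are bounded.

\begin{lem}\label{l-compact}
Let $J$ be $(-\infty,0)$ or $(-\infty,0]$, and let $u_n$ be admissible and bounded on compact subsets of $\R^N\times J$. Then a subsequence converges locally uniformly there, together with the extensions, to a solution of $v=G*v^p$ that satisfies \eqref{morrey}. If $v$ is bounded up to each time in $J$, the energies with centre $t_0\le0$ converge to those of $v$.
\end{lem}

\begin{proof}
In $\iint G(z,s)u_n^p(x-z,t-s)\,dz\,ds$, the region $s>R^2$ contributes $O(R^{-2\beta})$ by \eqref{tail}. In the region $s\le R^2$, $|z|>L$ we have $K_s(z)\le Ce^{-L^2/8s}K_{2s}(z)$, so by \eqref{morrey} its contribution tends to zero as $L\to\infty$, uniformly in $n$. What remains is the convolution of an integrable kernel with bounded functions. This gives equicontinuity and the limit equation, and the same argument applies to the kernel $e^{-y^2/4s}G$.

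On bounded intervals of $\tau$, the functions $W_n$ are bounded in $L^2(H^1(\rho\,d\mu))$ and $\partial_\tau W_n$ in $L^2(L^2(\rho\,d\mu))$. For Gaussian weights the embedding of $H^1$ in $L^2$ and the trace map are compact. By the Aubin--Lions lemma, $W_n$ and $w_n$ are therefore precompact in $L^2$. The tails of $\int\langle|w_n|^{p+1},1\rangle$ are uniformly small by \eqref{morrey} with $K_{2s}$. So the averages \eqref{avg} converge. Since the energies are monotone and that of $v$ is continuous, they converge pointwise.
\end{proof}

The next two lemmas relate a limit to the time of existence of the sequence.

\begin{lem}\label{l-cont}
Let $u_n$ be admissible, with $\|u_n(t)\|_\infty\le C|t|^{-\beta}$ for $\ut_n<t<0$, and let each $u_n$ blow up at $t=0$. Then there is no $T^*\in(0,\infty]$ such that $\limsup_n\|u_n(t)\|_\infty\le\kappa(T^*-t)^{-\beta}$ for all $t<0$.
\end{lem}

\begin{proof}
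Suppose there is, and put $M_n(t)=\|u_n(t)\|_\infty$ and $B=\kappa(T^*)^{-\beta}$. Since $k$ is decreasing, for $-\eps<t<0$ we have
$$
M_n(t)\le o(1)+\int_{\ut_n}^{-\eps}k(-\eps-s)M_n^p\,ds+\int_{-\eps}^tk(t-s)M_n^p\,ds.
$$
By Fatou's lemma the first integral is at most $B+o(1)$. If $\eps^\sigma(B+1)^p<\frac12\Gamma(1+\sigma)$, it follows that $M_n\le B+1$ on $(-\eps,0)$ for large $n$, a contradiction.
\end{proof}

\begin{lem}\label{l-pass}
An admissible sequence with $T_n\ge1$ cannot converge to $\kappa|t|^{-\beta}$ locally uniformly in $\R^N\times(-\infty,0)$.
\end{lem}

\begin{proof}
The dissipation \eqref{diss} with centre $(0,1)$ is bounded, so by lower semicontinuity it would be finite on $(-\frac14,0)$ for the extension $V$ of $\kappa|t|^{-\beta}$. By self-similarity the expression inside the square equals $(1-\frac{|t|}{1-t})V_t$. But $V_t\ge c|t|^{-\beta-1}$ for $y\le|t|^{1/2}$. Hence $\int_{|X|<1}V_t^2\,d\mu\ge c|t|^{-2\beta-1-\sigma}$, which is not integrable.
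\end{proof}

\section{Ancient solutions}\label{s-ancient}

We first need a version of the classification in \cite{SWWY} that assumes no pointwise bound. Write the extension of $(-t)^{-z}$ as $(-t)^{-z}\varphi_z(y/\sqrt{-t})$. Let $E_\kappa=(\frac12-\frac1{p+1})\kappa^{p+1}$ be the energy of $\kappa|t|^{-\beta}$ with centre at $t_0=0$.

\begin{prop}\label{p-ss}
Let $1<p\le p_S$ and let $u_n$ be admissible. Suppose that, with centre $(0,0)$, $\int_I(\partial_\tau W_n,\partial_\tau W_n)\to0$ for every bounded interval $I$. Then, along a subsequence, there is $c\in\{0,\pm\kappa\}$ such that $W_n\to c\varphi_\beta$ in $L^2(I;L^2(\rho\,d\mu))$ and $w_n\to c$ in $L^2(I;L^2(K_1dx))$. If $p=p_S$, then moreover
\begin{equation}\label{strong}
\int_I\langle|w_n-c|^{p+1},|x|^2\rangle\,d\tau\to0.
\end{equation}
\end{prop}

\begin{proof}
We omit the index $n$. Let $L=-\Delta+\frac12x\cdot\nabla$ in $L^2(K_1dx)$, and let $\psi_j$ be the projection of $\psi$ on its eigenspace of eigenvalue $\lambda_j=j/2$. Put
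$$
\|\psi\|_r^2=\sum_j(\lambda_j+\beta)^r\langle\psi_j,\psi_j\rangle,\qquad\cA=A(L+\beta),\qquad A_j=A(\lambda_j+\beta)\approx(\lambda_j+\beta)^\sigma.
$$
Both $\partial_i$ and multiplication by $x_i$ are bounded from $\|\cdot\|_r$ to $\|\cdot\|_{r-1}$.

\emph{Step 1: the equation for the trace.} The function $\tilde\psi=\sum\psi_j\varphi_{\lambda_j+\beta}$ satisfies $\fa(\tilde\psi,W)=\langle\cA\psi,w\rangle$ for every $W$ with trace $w$. It follows that $\|w\|_\sigma^2\le C\fa(W,W)$ and $(\tilde\psi,\tilde\psi)\le C\|\psi\|_{\sigma-1}^2$. Testing \eqref{weak} with $\tilde\psi$, we obtain
\begin{equation}\label{trace}
\cA w=w^p-\mathcal R,\qquad\|\mathcal R\|^2_{1-\sigma}\le C(W_\tau,W_\tau).
\end{equation}
For fixed $n$ the function $w^p$ is bounded and Lipschitz in $x$. So $\|w\|_{1+\sigma}<\infty$ for a.e.\ $\tau$, and the series below converge absolutely.

Since $(1+|x|^2)K_1\le CK_1*K_1$, Lemma \ref{l-energy} averaged over the centres $x_0$ bounds $\int_I\fa(x_iW,x_iW)$. Hence $x\cdot\nabla w=\operatorname{div}(xw)-Nw$ and $|x|^2w=x\cdot(xw)$ are bounded in $L^2(I;\|\cdot\|_{\sigma-1})$.

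\emph{Step 2: a Pohozaev identity.} Let $Bw=x\cdot\nabla w-\frac1{p+1}(\frac{|x|^2}2-N)w$. Integration by parts gives $\langle w^p,Bw\rangle=0$, so $\langle\cA w,Bw\rangle\to0$ in $L^1(I)$. If $\Delta^*$ denotes the adjoint of $\Delta$, then
$$
x\cdot\nabla=2(\Delta+L),\qquad\tfrac{|x|^2}2-N=2(\Delta+\Delta^*)+4L,\qquad[\Delta,\Delta^*]=2L+\tfrac N2.
$$
Put $e_j=\langle w_j,\Delta w_{j+2}\rangle$. Using $A_{j+2}=A_j(1+\frac\sigma{\lambda_j+\beta})$ and $\sigma=(p-1)\beta$, we find
$$
\frac{p+1}{2(p-1)}\langle\cA w,Bw\rangle=q(w):=\sum_jA_j\lambda_j\Big(\|w_j\|_0^2+\frac{e_j}{\lambda_j+\beta}\Big).
$$
The commutator formula gives, by induction on $j$,
$$
\|\Delta w_{j+2}\|_0^2\le(\lambda_j+1)(\lambda_j+\tfrac N2)\|w_{j+2}\|_0^2.
$$
Thus, with $b_j^2=A_j\lambda_j\|w_j\|_0^2$,
$$
q(w)\ge\sum_j(b_j^2-\gamma_jb_jb_{j+2})\ge\frac12\sum_j(1-\gamma_j)b_j^2,\qquad\gamma_j^2=\frac{\lambda_j(\lambda_j+N/2)}{(\lambda_j+\beta)(\lambda_j+\beta+\sigma)}.
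$$
Here $\gamma_j<1$, because $N/2\le2\beta+\sigma$. So $w_j\to0$ for every $j\ge1$.

As in Lemma \ref{l-compact}, a subsequence of $W$ and $w$ converges in $L^2$. The limit does not depend on $\tau$, and its trace is a constant $c$. Since $|w|^{p+1}$ is bounded in $L^1$, we may pass to the limit in \eqref{weak}. The limit is then $c\varphi_\beta$, with $A(\beta)c=c^p$.

\emph{Step 3: the case $p=p_S$.} Now $4\sigma+8\beta=2N$, and the same formulas give
$$
\langle\cA w,|x|^2w\rangle=8q(w)+2N\big\langle\cA(L+\beta)^{-1}w,\ \beta w+\tfrac12x\cdot\nabla w\big\rangle.
$$
In the last product, the first factor converges strongly in $L^2(I;\|\cdot\|_{1-\sigma})$ and the second weakly in the dual space. By \eqref{trace},
$$
\int_I\langle|w|^{p+1},|x|^2\rangle\to2N|I|A(\beta)c^2=\int_I\langle|c|^{p+1},|x|^2\rangle.
$$
Convergence of the norms and convergence in measure imply \eqref{strong}.
\end{proof}

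The second tool is a comparison principle from $t=-\infty$.

\begin{lem}\label{l-slide}
Let $v=G*v^p$ and $\bar v\ge G*\bar v^p$ for $t<t_1$. Suppose that both are bounded up to each time before $t_1$ and are $O(|t|^{-\beta})$ as $t\to-\infty$. If for every $R$ there is $t_R$ such that $v\le\bar v$ in $\{|x|^2\le R|t|,\ t\le t_R\}$, then $v\le\bar v$ for all $t<t_1$.
\end{lem}

\begin{proof}
For large negative times, $z=(v-\bar v)_+$ satisfies $z\le G*(B|t|^{-\sigma}z)$ for some constant $B$. Let $\psi=|t|^{-\beta}(|x|^2/|t|)^j$. From $K_s*|x|^{2j}\le2|x|^{2j}+C_js^j$ we get
$$
G*(B|t|^{-\sigma}\psi)\le\frac{2B}{A(\beta+j)}\,\psi+\frac{BC_j}{A(\beta)}\,|t|^{-\beta}.
$$
Choose $j$, and then $R$, so large that this is at most $\psi/2$ for $|x|^2\ge R|t|$. Since $z$ vanishes for $|x|^2\le R|t|$, the number $S=\sup_{t\le t_R}z/\psi$ is finite and satisfies $S\le S/2$. So $z=0$ for $t\le t_R$, and Gronwall's lemma gives $z=0$ afterwards.
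\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
For every centre $|W|\le C$, so the energies are bounded by \eqref{avg}. Hence the functions $v_R=R^{2\beta}v(Rx,R^2t)$, $R\to\infty$, are admissible, and their dissipation tends to zero. By Lemma \ref{l-compact} and Proposition \ref{p-ss}, their limits are of the form $c|t|^{-\beta}$ with $c\in\{0,\pm\kappa\}$. The number $c$ is unique, because $|t|^\beta v(0,t)$ is continuous. If $c=0$, then $E_{0,0}\equiv0$ and $v\equiv0$. Changing sign if necessary, assume $c=\kappa$.

The nonlinearity is smooth away from zero, so by interior regularity $v_R\to\kappa|t|^{-\beta}$ in $C^2_{loc}$. Therefore, in each region $|x|^2\le R|t|$, as $t\to-\infty$,
\begin{equation}\label{asym}
|t|^{\beta+1}v_t\to\beta\kappa,\qquad|t|^{\beta+1}D_x^2v\to0.
\end{equation}
Let $\delta>0$. Lemma \ref{l-slide} with $\bar v=v(x,t+\delta)$ shows that $v$ is nondecreasing in time, and so $v\ge0$. By convexity of $v\mapsto v^p$, for each $e\in\R^N$ the function
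$$
\bar v(x,t)=\tfrac12\big(v(x+e,t+\delta)+v(x-e,t+\delta)\big)
$$
satisfies $\bar v\ge G*\bar v^p$. By \eqref{asym}, $|t|^{\beta+1}(\bar v-v)\to\delta\beta\kappa>0$ in the same regions, so Lemma \ref{l-slide} gives $v\le\bar v$. Letting $\delta\to0$, we see that $v(\cdot,t)$ is convex. Being bounded, it does not depend on $x$.

Continue $v=v(t)$ up to its maximal time $T^*\in[0,\infty]$. It remains nondecreasing, by comparison. For every centre, $E(r)\to E_\kappa$ as $r\to\infty$, so \eqref{morrey} gives $v(t)\le C(t_0-t)^{-\beta}$ for all $t<t_0<T^*$. Hence $T^*<\infty$, and the blow-up is of type I. By Proposition \ref{p-ss}, the rescalings of $v$ around $T^*$ converge along a subsequence to $0$ or to $\kappa|t|^{-\beta}$, and Lemma \ref{l-cont} excludes $0$. So $E_{0,T^*}(r)\to E_\kappa$ also as $r\to0$. Thus $W_\tau\equiv0$, which means $v=\kappa(T^*-t)^{-\beta}$.
\end{proof}

\section{Blow-up rate}\label{s-rate}

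Theorem \ref{main}(i) is the combination of the next two results.

\begin{prop}\label{p-typeI}
If $1<p<p_S$, blow-up is always of type I.
\end{prop}

\begin{proof}
Let $M(t)=\sup_{t'\le t}\|u(t')\|_\infty$. If the blow-up is of type II, there are points with $|u(x_n,t_n)|\ge\frac12M(t_n)$ and $(T-t_n)^\beta M(t_n)\to\infty$. The rescalings \eqref{resc} with $r_n^{-2\beta}=M(t_n)$ satisfy
\begin{equation}\label{typeII}
|u_n|\le1\ \text{ for }t\le0,\qquad|u_n(0,0)|\ge\tfrac12,\qquad T_n\to\infty.
\end{equation}
Let $v\not\equiv0$ be a limit given by Lemma \ref{l-compact}. The dissipation \eqref{diss} with centre $(0,T_n)$ is bounded. Since $\alpha>0$, the expression inside the square tends to zero in $L^2_{loc}$. Its second term tends to zero in distributions, because $U_n$ is bounded. Hence $v$ does not depend on $t$. But then \eqref{morrey} gives
$$
\int_{B_r}|v|^{p+1}dx\le Cr^{-2\alpha}\to0\qquad\text{as }r\to\infty,
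$$
a contradiction.
\end{proof}

\begin{prop}\label{p-exact}
If $1<p\le p_S$, every solution with type I blow-up satisfies \eqref{rate}.
\end{prop}

\begin{proof}
Let $r_n\to0$. Consider the rescalings \eqref{resc} around $(x_n,T)$, with $x_n$ chosen so that $\|u_n(-1)\|_\infty-|u_n(0,-1)|\to0$. By Lemma \ref{l-compact} and Theorem \ref{liouville}, a subsequence converges to $\pm\kappa(T^*-t)^{-\beta}$ for some $T^*\in[0,\infty]$. Along it, $\|u_n(-1)\|_\infty\to\kappa(T^*+1)^{-\beta}$.

Any limit obtained with other points $x_n'$ has the same form, and its modulus at $t=-1$ is not larger. Hence $\limsup_n\|u_n(t)\|_\infty\le\kappa(T^*-t)^{-\beta}$ for all $t<0$. Lemma \ref{l-cont} gives $T^*=0$, that is, $r_n^{2\beta}\|u(T-r_n^2)\|_\infty\to\kappa$.
\end{proof}

\section{Above the Sobolev exponent}\label{s-super}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Now $\alpha<0$. Fix $0\le\psi\in C_c^\infty(\R^N\times(-\infty,0))$, $\psi\not\equiv0$. Let $u_\lambda$ be the solution with datum $\lambda G*\psi$, so that $u_\lambda=G*(\lambda\psi+u_\lambda^p\one_{\{t>0\}})$. Its maximal time $T_\lambda$ is nonincreasing and lower semicontinuous in $\lambda\ge0$. By Jensen's inequality, $z(t)=(K_{2-t}*u_\lambda(t))(0)$ satisfies $z\ge c\lambda+c\int_0^tz^p$ for $t<1$. So $T_{\lambda_1}<1$ for some $\lambda_1$. Put $\ut=T_{\lambda_1}/2$.

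\emph{Step 1: there is $t^*$ such that, for $\lambda\le\lambda_1$, either $T_\lambda\le t^*$ or $T_\lambda=\infty$.} For $t\le\ut$ the functions $u_\lambda(t)$ are bounded in $L^1\cap L^\infty$, by Gronwall's lemma. Hence $U_\lambda(t)$ is bounded in $L^1(d\mu)\cap L^\infty$. Let $t_0\ge1$. Use \eqref{avg} with $\zeta$ of integral one, supported in the interval corresponding to $0<t<\ut$, whose length is of order $1/t_0$. This gives
$$
E_{x_0,t_0}(r)\le Ct_0^\alpha\qquad\text{for }r^2\le t_0-\ut.
$$
Suppose that $\|u_\lambda(t_1)\|_\infty>t_1^{-\beta}$ for some large $t_1<T_\lambda$. Choose $(x_0,t_0)$ at which $(t-t_1/2)^\beta u_\lambda$ is at least half its supremum over $t_1/2\le t\le t_1$, and put $r^{-2\beta}=u_\lambda(x_0,t_0)$. Then $r^2\le C(t_0-t_1/2)$, and $u_\lambda\le Cr^{-2\beta}$ for $t_0-\eps r^2\le t\le t_0$ if $\eps$ is small. Split the integral defining $u_\lambda(x_0,t_0)$ at the times $t_0-\eps r^2$ and $\ut$, and use \eqref{tail} in the middle part. After multiplying by $r^{2\beta}$ we get
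$$
1\le C\eps^\sigma+C_\eps t_1^{\frac{\alpha p}{p+1}}+Ct_1^{\beta+\sigma-1-\frac N2}.
$$
Both exponents of $t_1$ are negative. So this is false if $\eps$ is small and $t_1\ge t^*$ is large. Hence $\|u_\lambda(t)\|_\infty\le t^{-\beta}$ for $t^*\le t<T_\lambda$, which proves the claim.

\emph{Step 2: the threshold solution.} By Step 1 and lower semicontinuity, the set $\{\lambda\ge0:T_\lambda=\infty\}$ is an interval $[0,\lambda^*)$ with $0<\lambda^*\le\lambda_1$. So $u=u_{\lambda^*}$ blows up at a finite time $T$. Suppose that $\ell=\limsup(T-t)^\beta\|u(t)\|_\infty\le\kappa$. From \eqref{mild} we get $\ell\le\ell^p/A(\beta)$, so $\ell\in\{0,\kappa\}$. Lemma \ref{l-cont} excludes $\ell=0$.

Hence there are rescalings of $u$, around points $(x_n,T)$, that converge to some $v\le\kappa|t|^{-\beta}$ with $v(0,-1)=\kappa$. Subtracting the two integral equations at $(0,-1)$ gives $v=\kappa|t|^{-\beta}$ for $t\le-1$, and then for $t<0$ by uniqueness. By continuous dependence, the same rescalings of $u_{\lambda_n}$ have the same limit if $\lambda_n\uparrow\lambda^*$ fast enough. These solutions are global, so their rescalings are admissible with $T_n=1$. This contradicts Lemma \ref{l-pass}.
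\end{proof}

\section{The Sobolev exponent}\label{s-crit}

From now on $p=p_S$ and the solutions are nonnegative. Put $m=N-2\sigma$, so that $\beta=m/4$ and $\alpha=0$. By \cite{CLO}, the nontrivial, nonnegative, locally bounded solutions of $Q=G*Q^p$ that do not depend on time are the \emph{bubbles}
$$
Q_{a,\xi}(x)=a^{-1}\big(1+c_{N,\sigma}\,a^{-4/m}|x-\xi|^2\big)^{-m/2},\qquad a>0,\ \xi\in\R^N.
$$
The mass $\int Q_{a,\xi}^p$ is proportional to $a$. As $r\to\infty$ the energy of a bubble tends to $E_Q=\frac\sigma N(4\pi)^{-N/2}\int Q^{p+1}$. By stereographic projection \cite{Lieb},
$$
\int Q^{p+1}=|\mathbb S^N|\Big(\frac{\Gamma(N/2+\sigma)}{\Gamma(N/2-\sigma)}\Big)^{\frac N{2\sigma}}.
$$
On the other hand $E_\kappa=\frac\sigma NA(\beta)^{N/2\sigma}$. The duplication formula and the concavity of $\Gamma'/\Gamma$ give
\begin{equation}\label{gap}
\frac{E_Q}{E_\kappa}=\frac{|\mathbb S^N|}{\pi^{N/2}}\Big(\frac{\Gamma(\frac{N+2}4+\frac\sigma2)}{\Gamma(\frac{N+2}4-\frac\sigma2)}\Big)^{\frac N{2\sigma}}\ge|\mathbb S^N|\Big(\frac N{4\pi}\Big)^{\frac N2}>1.
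\end{equation}
The last inequality holds because $|\mathbb S^N|=\int(1+|x|^2/4)^{-N}dx>\int e^{-N|x|^2/4}dx$.

\begin{lem}\label{l-bubble}
Let $u_n\ge0$ be as in Proposition \ref{p-ss}, and unbounded on a compact set $\mathcal K\subset\{t<0\}$. Then, along a subsequence, there are points $(x_n,t_n)$ in any prescribed neighbourhood of $\mathcal K$ such that $\liminf_nE^{u_n}_{x_n,t_n}(r)\ge E_Q$ for every $r>0$.
\end{lem}

\begin{proof}
We argue as in \cite{PQS}. In a compact neighbourhood of $\mathcal K$, let $(x_n,t_n)$ maximize the product of $u_n^{1/2\beta}$ and the parabolic distance to the boundary. Rescale around this point with $r_n^{-2\beta}=u_n(x_n,t_n)\to\infty$. The new sequence is admissible, locally bounded, and equal to $1$ at the origin.

Since $\alpha=0$, the dissipation \eqref{diss} is invariant under this rescaling, so it tends to zero locally. The second term inside the square acquires a factor $r_n$ and tends to zero in distributions. Hence the limit is stationary, and so it is a bubble. By monotonicity, $E_{x_n,t_n}(r)\ge E_{x_n,t_n}(Rr_n)$ for large $n$. Let $n\to\infty$ and then $R\to\infty$.
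\end{proof}

The main point is that, if the dissipation is small, the highest bubble cannot become higher. We prove this in Section \ref{s-bubble}.

\begin{prop}\label{p-key}
Let $N>2+2\sigma$. Let $u_n\ge0$ be admissible, with $\ut_n$ finite, and suppose that for $t>\ut_n$ the function $h_n(t)$ is the convolution of $K_{t-\ut_n}$ with a nonnegative function. Then there are no $R_n,\ell_n\to\infty$, with $2\ell_n<|\ut_n|$, such that in $\mathcal O_n=B_{2R_n}\times[-2\ell_n,0]$
\begin{itemize}
\item[(a)] $u_n\le u_n(0,0)=1$, $\ u_n<\frac14$ for $|x|\ge R_n$, and $u_n\le\frac13$ for $t=-\ell_n$;
\item[(b)] $\iint_{\mathcal O_n}(\partial_tu_n)^2\,dx\,dt\to0$.
\end{itemize}
\end{prop}

By \eqref{h} and the semigroup property, the condition on $h_n$ holds for the rescalings of any solution with $f\ge0$.

\begin{prop}\label{p-density}
Let $N>2+2\sigma$, and let $u$ be a solution in $(0,T)$ with $f\ge0$. Then $\lim_{r\to0}E_{x_0,T}(r)\le E_\kappa$ for every $x_0$.
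\end{prop}

\begin{proof}
Let $W$ correspond to the centre $(x_0,T)$. Its total dissipation is finite, so Proposition \ref{p-ss} applies to $W(\cdot,\tau_n+\cdot)$ whenever $\tau_n\to\infty$.

\emph{Step 1: for each $\delta>0$, $w$ is bounded in $\{\delta\le|x|\le1\}$ as $\tau\to\infty$.} Otherwise Lemma \ref{l-bubble} gives rescalings $u_n$ and centres $(x_n,t_n)$, with $\delta/2\le|x_n|\le2$ and $-2\le t_n\le-\frac12$, at which the energy is at least $E_Q-o(1)$ for every fixed radius. Average these energies over the radii in $(\varrho,2\varrho)$ by means of \eqref{avg}. By Proposition \ref{p-ss} all the terms converge to those of $c|t|^{-\beta}$, except for the integral of $u_n^{p+1}$ over $|x|\le\delta/4$. By \eqref{morrey}, this contributes at most $C\varrho^{-2}e^{-c'\delta^2/\varrho^2}$. Both this quantity and the energy of the smooth limit tend to zero with $\varrho$, a contradiction.

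\emph{Step 2: if $\eps_n\to0$, $\tau_n\to\infty$ and $S$ is fixed, then}
\begin{equation}\label{smallUt}
\int_{\tau_n-S}^{\tau_n}\int_{|X|\le\eps_n}\big(W_\tau+\tfrac12X\cdot\nabla W+\beta W\big)^2d\mu\,d\tau\to0.
\end{equation}
Indeed, $W_\tau\to0$, $\nabla W$ is bounded, and $W$ is precompact, all in $L^2$. In the original variables this integral is $\iint U_t^2\,d\mu\,dt$ over the corresponding region.

\emph{Step 3.} Let $M(\tau)=\max_{|x|\le1}w(x,\tau)$. If $M$ is bounded on a sequence of unit intervals tending to infinity, then by \eqref{strong} and \eqref{avg} the limit of the energy is $0$ or $E_\kappa$, and we are done.

Otherwise, fix $\tau_0$ and let $\tau_n$ maximize $e^{\beta\tau/2}M(\tau)$ over $[\tau_0,n]$. Then $M(\tau_n)\ge e^{-\beta/2}\max_{[n-1,n]}M\to\infty$. Let $(x_n,t_n)$ be the point, in the original variables, where $M(\tau_n)$ is attained. For $\tau_0\le\tau\le\tau_n$ and $|x-x_0|^2\le T-t$ we have
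$$
u(x,t)\le\Big(\frac{T-t_n}{T-t}\Big)^{\beta/2}u(x_n,t_n).
$$
Rescale as in \eqref{resc}, with $r_n^{-2\beta}=u(x_n,t_n)$. Put $\varrho_n=\sqrt{T-t_n}/r_n\to\infty$ and $\ell_n=3^{2/\beta}\varrho_n^2$. By Step 1, $|x_n-x_0|/r_n=o(\varrho_n)$, and the points of $B_{\varrho_n/2}\times[-3\ell_n,0]$ where $u_n\ge\frac14$ satisfy $|x|=o(\varrho_n)$. So condition (a) of Proposition \ref{p-key} holds for some $R_n\to\infty$ with $R_n=o(\varrho_n)$.

The function $\partial_tU_n$ solves the linear equation in \eqref{ext} with flux $pu_n^{p-1}\partial_tu_n$, and $u_n\le1$ in $B_{3R_n}\times[-3\ell_n,0]$. The Caccioppoli and trace inequalities, together with \eqref{smallUt}, give
$$
\iint_{\mathcal O_n}(\partial_tu_n)^2\le C\int_{-3\ell_n}^0\int_{|X|\le3R_n}(\partial_tU_n)^2\,d\mu\,dt\to0.
$$
This contradicts Proposition \ref{p-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{p-exact} it suffices to exclude type II. Suppose that it occurs. Take $(x_n,t_n)$ and $u_n$ as in \eqref{typeII}, with a bounded limit $v\not\equiv0$ defined for $t\le0$.

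A subsequence of the translates $u(x_n+\cdot,\cdot)$ converges, locally uniformly for $0<t<T$, to a solution $\bar u$. Its datum is a weak-$*$ limit of translates of $f$. By Proposition \ref{p-density} and \eqref{gap}, $E^{\bar u}_{0,T}(\varrho)<E_Q$ for some $\varrho>0$. For each $(x,t)$ with $t\le0$ and each $r$, monotonicity and \eqref{avg} give
$$
E^v_{x,t}(r)\le\lim_nE^u_{x_n+r_nx,\,t_n+r_n^2t}(\varrho)=E^{\bar u}_{0,T}(\varrho)<E_Q.
$$
The functions $v_R=R^{2\beta}v(Rx,R^2t)$, $R\to\infty$, satisfy the hypotheses of Proposition \ref{p-ss}. By Lemma \ref{l-bubble} they are locally bounded in $\{t<0\}$. So a sequence $v_{R_j}$ converges locally uniformly to $0$ or to $\kappa|t|^{-\beta}$.

In the first case $E^v_{0,0}\equiv0$, and $v\equiv0$, which is false. In the second case, for $n_j$ large enough, the functions $R_j^{2\beta}u_{n_j}(R_jx,R_j^2t)$ are admissible, exist up to time $1$, and converge to $\kappa|t|^{-\beta}$. This contradicts Lemma \ref{l-pass}.
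\end{proof}

\section{Motion of a bubble}\label{s-bubble}

We now prove Proposition \ref{p-key}. For $Q=Q_{a,\xi}$ with $\frac12\le a\le2$, put
$$
F=Q^p,\qquad V=pQ^{p-1},\qquad Z=a^{-1}\partial_aQ,\qquad g=VZ=a^{-1}\partial_aF,\qquad d=1+|x-\xi|.
$$
Let $G_0\psi=\int_0^\infty k(s)K_s*\psi\,ds$, so that $G_0F=Q$ and $G_0g=Z$. We have $Q\approx d^{-m}$ and $F\approx d^{-N-2\sigma}$. The ratio $g/F$ is bounded, radial and increasing, and $\int g>0$. Fix $0\le\zeta_0\in C_c^\infty(B_1)$, $\zeta_0\not\equiv0$. We say that $\psi$ is \emph{orthogonal} if
$$
\int\psi\,\zeta_0(x-\xi)\,\partial_aQ\,dx=\int\psi\,\zeta_0(x-\xi)\,\partial_{\xi_i}Q\,dx=0,\qquad i=1,\dots,N.
$$
In the next two lemmas $\xi=0$, and the constants are uniform in $a$.

\begin{lem}\label{l-sign}
There are $c>0$ and $R_0,R_1\ge1$ such that, if $\varrho\ge R_1$ and $s+|z|^2\ge R_0^2$, then
$$
K_s*(g\one_{B_\varrho})(z)\ge c\,K_s*(F\one_{B_\varrho})(z).
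$$
\end{lem}

\begin{proof}
Choose $c$ and $R_1$ so that $\gamma=(g-cF)\one_{B_{R_1}}$ has positive integral, and $g-cF$ is negative for $|x|<r_0$ and positive for $|x|>r_0$, with $r_0\le R_1-3$. It suffices to prove $K_s*\gamma(z)\ge0$. Let $j(r)$ be the mean of $e^{r\omega_1}$ over the unit sphere, which is increasing. Then
$$
\frac{K_s*\gamma(z)}{K_s(z)}=\int\gamma\,e^{-\frac{|x|^2}{4s}}j\Big(\frac{|x||z|}{2s}\Big)dx\ge j\Big(\frac{r_0|z|}{2s}\Big)\int\gamma\,e^{-\frac{|x|^2}{4s}}dx.
$$
This is positive for $s\ge s_0$, if $s_0$ is large. If $s\le s_0$ and $|z|$ is large, then $K_s(z-\cdot)$ on the ball of radius $\frac12$ centred at $(r_0+2)z/|z|$ exceeds its values on $B_{r_0}$ by a factor $e^{c'|z|/s_0}$. This gives the result.
\end{proof}

\begin{lem}\label{l-linear}
For all $R,\eps>0$ there are $L'$ and $C'$ such that every orthogonal $\psi\in L^2(Vdx)$ satisfies
$$
\|\psi\|^2_{L^2(B_R)}\le\eps\|\psi\|^2_{L^2(V)}+C'\|\psi-G_0(V\psi)\|^2_{L^2(B_{L'})}.
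$$
\end{lem}

\begin{proof}
After stereographic projection, the operator $\psi\mapsto G_0(V\psi)$ is diagonal in spherical harmonics. It is compact in $L^2(V)$, and its fixed points are spanned by $\partial_aQ$ and $\partial_{\xi_i}Q$; see \cite{DdPS}. If the lemma were false, there would be a sequence of orthogonal functions, bounded in $L^2(V)$ and of norm one in $L^2(B_R)$, with $\psi-G_0(V\psi)\to0$ in $L^2_{loc}$. A subsequence would converge in $L^2_{loc}$ to a nonzero orthogonal fixed point, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-key}]
Suppose that such a sequence exists. We omit the index $n$, and $o(1)$ refers to $n\to\infty$ with the other parameters fixed.

\emph{Step 0: following the bubble.} By (a), (b) and Lemma \ref{l-compact}, the translates of $u$ around points of $\mathcal O_n$ with $t\ge-\ell_n$ and $u\ge\frac14$ converge, along subsequences, to bubbles. Around the origin the limit is $Q_{1,0}$.

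Starting at $t=0$ and going backwards, the implicit function theorem gives parameters $\theta(t)=(a(t),\xi(t))$ such that $\phi(t)=u(t)-Q_{\theta(t)}$ is orthogonal, with $|\theta'|\le C\|u_t\|_{L^2(B_1(\xi))}$. This works as long as $a\le2$ and $|\phi|\le\delta_0$ in $B_1(\xi)$, where $\delta_0$ is small and fixed. Under these conditions $u(\xi,t)>\frac13$, so $|\xi|\le R_n$ and $t>-\ell_n$. Moreover, $u$ is then locally $o(1)$-close to a bubble, and orthogonality forces $\phi=o(1)$. So the construction continues until a first time $t_0$ with $a(t_0)=2$.

Set $\theta(t)=\theta(t_0)$ for $t<t_0$. Then $\frac12\le a\le2$, $a(0)\to1$, and
\begin{equation}\label{track}
\int|\theta'|^2dt=o(1),\qquad\sup\{|\phi|:\ d\le L,\ t_0-L\le t\le0\}=o(1)\quad\text{for each }L.
\end{equation}
In particular $t_0\to-\infty$, and $|\xi(t)-\xi(t-s)|\le o(1)\sqrt s$. From now on a subscript $t$ on $Q,F,V,Z,g$ means evaluation at $\theta(t)$.

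Let $\omega(s)=k(s)(1+s)^{-N/2}$. The hypothesis $N>2+2\sigma$ means that $m>2$, that is, $\int(1+s)\,\omega\,ds<\infty$. Define
$$
\cD=\int_{t_0}^0\!\int_0^\infty\omega(s)|a(t)-a(t-s)|^2ds\,dt,\qquad\Phi_R=\int_{t_0}^0\!\int_{d\le R}\phi^2\,dx\,dt,
$$
$$
\delta(t,t')=|a(t)-a(t')|+\frac{|\xi(t)-\xi(t')|}{\sqrt{1+|t-t'|}},
$$
$$
D_-(t)^2=\int_0^\infty\omega(s)\,\delta(t,t-s)^2ds,\qquad D_+(t)^2=\int_0^{-t}\omega(s)\,\delta(t,t+s)^2ds.
$$
Since $\int|\theta(t)-\theta(t-s)|^2dt\le o(1)s^2$, we have
\begin{equation}\label{Dpm}
\int_{t_0}^0D_\pm^2\,dt\le2\cD+o(1).
\end{equation}
Let $\Pi_s=(1+s)^\sigma(\sqrt{1+s}+d)^{-N-2\sigma}$, with $d$ taken at time $t$. It satisfies $k\Pi_s\le\omega$ and $\int k\Pi_s\,ds\le Cd^{-m}$. Elementary bounds for the heat kernel give, for $|t-t'|\le s$,
\begin{equation}\label{kern}
K_s*F_{t'}\le C\Pi_s,\qquad|K_s*(F_{t'}-F_t)|+|K_s*(g_{t'}-g_t)|\le C\delta(t,t')\,\Pi_s.
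\end{equation}

\emph{Step 1: the basic identity.} Let $\chi_t$ be the indicator of $\{|x-\xi(t)|^2\le R_1^2-t\}$ for $t_0\le t\le0$, and $\chi_t=0$ for other times. Put
$$
\bar g_t=g_t\chi_t,\qquad\Psi(t)=\int_0^\infty k(s)K_s*\bar g_{t+s}\,ds.
$$
For $t\le\ut$ replace $u$ by $0$. Write $u^p=F+V\phi+\cN$, where $\cN\ge0$ by convexity. Multiply $u=h+G*u^p$ by $\bar g$, integrate, and use $Q_t=G_0F_t$. We obtain
\begin{equation}\label{identity}
J+\iint\bar g\,h+\iint\Psi\cN=\iint(Z\chi-\Psi)V\phi,
\end{equation}
where
$$
J=\int_{t_0}^0\!\int_0^\infty k(s)\int(K_s*\bar g_t)(F_{t-s}-F_t)\,dx\,ds\,dt.
$$
We shall see that the left-hand side is positive and that the right-hand side is too small to balance it.

\emph{Step 2: $J\ge c_0(1+\cD)-o(1)$ for some $c_0>0$.} First replace $\bar g$ by $g$. By \eqref{kern}, the error at time $t$ is at most $C(1+|t|)^{-m/2}$, and it is $o(1)$. So its integral is $o(1)$.

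Next replace $\xi(t-s)$ by $\xi(t)$. As a function of the difference of the centres, the inner integral is even, and its Hessian is bounded by $C(1+s)^{-N/2-1}$. So the total error is at most $o(1)\int\omega\,s^2(1+s)^{-1}ds=o(1)$.

With a common centre, write $F^a$ for the function with parameter $a$, and put
$$
H_s(a,b)=a^{-1}\int(K_s*\partial_aF^a)\,\partial_bF^b\,dx,\qquad\Xi_s(a)=\int_1^aH_s(b,b)\,db.
$$
Note that $H_s(b,b)>0$. With $a=a(t)$ and $a'=a(t-s)$, the inner integral is now
$$
\int_a^{a'}H_s(a,b)\,db=\Xi_s(a')-\Xi_s(a)+\int_a^{a'}\big(H_s(a,b)-H_s(b,b)\big)\,db.
$$
As $s\to\infty$, $s^{N/2}H_s(a,b)$ converges in $C^1$ to a positive multiple of $1/a$. So the last integral is at least $cs^{-N/2}(a'-a)^2$ for $s\ge s_1$. For $s\le s_1$ it is $O((a'-a)^2)$, and these values of $s$ contribute $o(1)$ to $J$ and to $\cD$. Finally, since $a=2$ for $t\le t_0$,
$$
\int_{t_0}^0\big(\Xi_s(a(t-s))-\Xi_s(a(t))\big)dt=\int_{-s}^0\big(\Xi_s(2)-\Xi_s(a(t))\big)dt.
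$$
This is nonnegative and tends to $s\,\Xi_s(2)>0$. Fatou's lemma in $s$ completes the step.

\emph{Step 3: the terms of good sign.} Define
$$
\cS=\iint\bar g\,h+\int_{t_0}^0\iint_{s+|z-\xi(t)|^2\ge R_0^2}k(s)\,(K_s*\bar g_t)(z)\,\cN(z,t-s)\,dz\,ds\,dt.
$$
By Lemma \ref{l-sign} and the form of $h$, both terms are nonnegative, and they control the same expressions with $F\chi$ in place of $\bar g$. In the omitted region $\cN\le C\phi^2$. Hence, for a fixed large $R_2$,
\begin{equation}\label{S1}
\iint\bar g\,h+\iint\Psi\cN\ge\cS-C\Phi_{R_2}-o(1).
\end{equation}
For $R\ge R_2$ let $\Omega_R=\{d>R\}\cup\{t<t_0-R^2\}$. At the points of $\Omega_R$, Lemma \ref{l-sign} applies for all $s$ in the definition of $\Psi$. Using only $d^2/4\le s\le d^2/2$ for the last inequality below, we obtain
\begin{equation}\label{S2}
\Psi\ge0\text{ in }\Omega_R,\qquad\iint_{\Omega_R}\Psi\cN\le\cS,\qquad\Psi\ge cd^{-m}\text{ in }\Omega_R\cap\{\chi=1\}.
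\end{equation}
Similarly, the values $R_0^2d^2\le s\le2R_0^2d^2$ show that $\cS$ controls the integral of $d^{-m}\cN$ over $\{d\le L,\ t_0\le t\le-2R_0^2L^2\}$. There $|\phi|\le Q$ for large $n$, so $d^{-m}\cN\ge cV\phi^2$. Therefore, with $C$ independent of $L$,
\begin{equation}\label{S3}
\int_{t_0}^0\!\int_{d\le L}V\phi^2\le C\cS+o(1).
\end{equation}

\emph{Step 4: the right-hand side of \eqref{identity}.} Let $\nu(t)=(1+|t|)^{-m/2}+(1+|t-t_0|)^{-m/2}$, whose integral is bounded. We claim that
\begin{equation}\label{lag}
|Z\chi-\Psi|\le Cd^{-m/2}D_+\chi+C\min\{\nu,d^{-m}\}.
\end{equation}
By \eqref{kern}, $|\Psi|\le Cd^{-m}$ everywhere, and $|\Psi|\le C\int_{t_0-t}^\infty\omega$ for $t<t_0$. This proves \eqref{lag} where $\chi=0$. Where $\chi=1$,
\begin{align*}
Z_t-\Psi(t)={}&\int_0^{-t}k\,K_s*(g_t-g_{t+s})\,ds+\int_{-t}^\infty k\,K_s*g_t\,ds\\
&+\int_0^{-t}k\,K_s*(g_{t+s}-\bar g_{t+s})\,ds.
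\end{align*}
The first term is at most $Cd^{-m/2}D_+$, by \eqref{kern} and the Cauchy--Schwarz inequality. The other two are at most $Cd^{-m}$. They are also at most $C\nu$: for $s\ge|t|/2$ use $k\Pi_s\le\omega$, and for $s\le|t|/2$ use $|g_{t+s}-\bar g_{t+s}|\le C(1+|t|)^{-N/2-\sigma}$. This proves \eqref{lag}.

Outside $\Omega_R$, by \eqref{track}, \eqref{Dpm} and \eqref{lag}, the right-hand side of \eqref{identity} contributes at most $\frac{c_0}4\cD+C_R\Phi_R+o(1)$.

In $\Omega_R$ write $Z\chi-\Psi=b\Psi$. By \eqref{S2} the function $b$ is bounded independently of $R$, and $b=-1$ where $\chi=0$. The function $\eta\mapsto(1+\eta)^p-1-p\eta$ is comparable to $\eta^2$ on bounded subsets of $[-1,\infty)$, and it is superlinear. Hence $|b|V|\phi|\le\frac12\cN+Cb^2F$. By \eqref{S2} and \eqref{lag}, $b^2\Psi\le C(D_+^2\chi+\nu)$. So the contribution of $\Omega_R$ is at most
$$
\tfrac12\cS+C\iint_{\Omega_R}F\,(D_+^2\chi+\nu)\le\tfrac12\cS+CR^{-2\sigma}(1+\cD)+CR^{2-m}.
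$$
Now fix $R$ large. Combining these bounds with \eqref{identity}, Step 2 and \eqref{S1}, we get
\begin{equation}\label{almost}
\tfrac{c_0}2(1+\cD)+\tfrac12\cS\le C\Phi_R+o(1).
\end{equation}

\emph{Step 5: for every $\eps>0$, $\Phi_R\le C\eps(\cS+\cD)+o(1)$, with $C$ independent of $\eps$.} Since $\cS$ and $\cD$ are finite for each $n$, this contradicts \eqref{almost} and ends the proof.

Take $L'$ and $C'$ from Lemma \ref{l-linear}, and let $L\gg L'$. Fix $t\in[t_0,-(L'+2)^2]$; the remaining times contribute $o(1)$ to $\Phi_R$. Balls are centred at $\xi(t)$. The function $\psi=\phi(t)\one_{B_L}$ is orthogonal. Call \emph{near} the set $\{s\le L^2,\ z\in B_L\}$, and \emph{far} its complement. For $x\in B_{L'}$, writing $G$ for $G(x-z,s)$, the equation gives $\psi-G_0(V\psi)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\iint_{\rm near}G\,\big(u^p(t-s)-F_t-V_t\phi(t)\big),&I_2&=-\int_{L^2}^\infty k\,K_s*(V_t\psi)\,ds,\\
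I_3&=\iint_{\rm far}G\,(F_{t-s}-F_t),&I_4&=h+\iint_{\rm far}G\,(u^p-F)(t-s).
\end{align*}
Let $e(t)$ denote functions with $\int e^2dt=o(1)$. The bracket in $I_1$ equals $u^p(t-s)-u^p(t)+\cN(t)$. So (b) and \eqref{track} give
$$
\|I_1\|_{L^2(B_{L'})}\le e+o(1)\|\psi\|_{L^2(V)}.
$$
Since $\int_{B_L}V\le CL^m$, we have $|I_2|\le CL^{-m/2}\|\psi\|_{L^2(V)}$. Using \eqref{kern} for $s\ge L^2$ and \eqref{track} for $s\le L^2$, we get $|I_3|\le CL^{-m/2}D_-+e$.

To estimate $I_4$, put $S_L(x,t)=h+\iint_{\rm far}G\,\cN(t-s)$. We have $\iint_{\rm far}G\,(F_t+F_{t-s})\le CL^{-m}$. Moreover, by \eqref{track},
$$
h+\iint_{\rm far}G\,u^p(t-s)=u(x,t)-\iint_{\rm near}G\,u^p(t-s)=\iint_{\rm far}G\,F_t+o(1).
$$
As $\cN\le u^p+CF$, it follows that $S_L\le CL^{-m}+o(1)$. Now $|u^p-F|\le C\cN+C\sqrt{\cN F}$, so the Cauchy--Schwarz inequality gives
$$
I_4^2\le CS_L^2+CL^{-m}S_L\le\big(CL^{-m}+o(1)\big)S_L.
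$$
In the far set either $s\ge1$ or $|x-z|\ge2$. Therefore
$$
K_s(x-z)\le C\int_{B_2(x)}K_s(x'-z)\,dx'\le C_{L'}\,K_s*(F_t\chi_t)(z).
$$
The same bound applies to the kernel $K_{t-\ut}$ that represents $h$. By Step 3, $\int\sup_{x\in B_{L'}}S_L\,dt\le C_{L'}\cS$.

Finally, apply Lemma \ref{l-linear}, integrate in $t$, and use \eqref{Dpm} and \eqref{S3}. We obtain
$$
\Phi_R\le C\eps\,\cS+C'C_{L'}\big(L^{-m}+o(1)\big)(\cS+\cD)+o(1).
$$
Choosing $L$ large proves the claim.
\end{proof}

\section*{Appendix}

We recall the standard facts about \eqref{P} used above. For a function $h$, the value $\cM h(x,t_1)$ is the Marchaud derivative at $t_1$ of $t\mapsto K_{t_1-t}*h(t)(x)$. So the homogeneous problem reduces to one variable. Its Poisson kernel is $\mathcal P(t,s)=\frac{\sin\pi\sigma}\pi t^\sigma|s|^{-\sigma}(t-s)^{-1}$, the overshoot law of the stable subordinator \cite{Be}. Thus the function \eqref{h} is bounded by $\|f\|_\infty$, is smooth for $t>0$, and satisfies $\cM h=0$ there. Since
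$$
\int_{s_0}^0\mathcal P(t,s)\,k(s-s_0)\,ds=k(t-s_0),\qquad s_0<0<t,
$$
we have $h=G*(\one_{\{t\le0\}}\cM f)$ whenever $f=G*\cM f$. This is the representation used in \cite{FdP}. Existence, uniqueness, comparison and continuous dependence for \eqref{mild} follow from the contraction principle in $L^\infty$ and Gronwall's lemma.

Translations of $G$ are H\"older continuous in $L^1$, locally in time. So convolution with $G$ increases the H\"older regularity by a fixed amount. By iteration, with cut-off functions, $u$ is $C^{1,\eps}$ for some $\eps>0$, uniformly on compact subintervals of $(0,T)$. It is also smooth, with interior estimates, wherever it stays away from zero.

On those subintervals, the formula $U=P_y*h+(e^{-y^2/4t}G)*(u^p\one_{\{t>0\}})$ shows that $U_t$, $\nabla_xU$ and $y^{1-2\sigma}U_y$ are bounded. The functions $U_t$ and $\nabla_xU$ solve the linearized problem with bounded flux. By the Caccioppoli inequality they have finite weighted energy, uniformly locally, and by \eqref{ext} so does $yU_y$. This justifies the use of $W$ and $W_\tau$ as test functions. Compare \cite{ST} and \cite[Section 2]{GOX}.

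\end{document}
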